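# The adiabatic approximation for abelian Higgs vortices: full lifespan, logarithmic times, and stability in energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geevechi and Jerrard constructed solutions of the abelian Higgs equations that follow a prescribed wave map, or harmonic map heat flow, into the vortex moduli space on an initial part of its lifespan. We prove that the approximation holds on the whole interval on which the map has bounded derivatives. For global maps with uniform bounds it holds up to times of order $\varepsilon^{-1}|\log\varepsilon|$. The map need not decay or have compact range, and the coupling may be near-critical. We also prove that every regular solution whose data are close to the ansatz in energy follows the same dynamics.

## 1. Setting and results

### 1.1 The equations

Fix $d\ge2$, $n=d-2$, $N\ge1$, $\iota\in\mathbb R$, and $\kappa_0,\kappa_1\in[0,1]$ not both zero. Write $D=\partial-iA$, $F=dA$ and $(z,z')=\operatorname{Re}\bar zz'$. As in [GJ], we consider on $\mathbb R^d$ the system
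$$
\begin{aligned}
(\kappa_0D_0+\varepsilon\kappa_1)D_0\Phi-\sum_{k=1}^dD_kD_k\Phi+\tfrac{1+\iota\varepsilon^2}{2}(|\Phi|^2-1)\Phi&=0,\\
(\kappa_0\partial_0+\varepsilon\kappa_1)F_{0\nu}-\sum_{k=1}^d\partial_kF_{k\nu}-(i\Phi,D_\nu\Phi)&=0,\qquad \nu=0,\dots,d .
\end{aligned}\tag{1.1}
$$
It contains the hyperbolic abelian Higgs model ($\kappa_1=0$) and its heat flow ($\kappa_0=0$).

Write points of $\mathbb R^d$ as $(x,x')\in\mathbb R^2\times\mathbb R^n$, and set $y=(y_0,y')=(\varepsilon t,\varepsilon x')$. The indices $j,l$ run over $3,\dots,d$, and $\alpha,\beta$ over $0,3,\dots,d$. Repeated $j,l$ are summed. **From now on, components with these indices refer to the coordinates $y$.** Thus the original component of the connection is $\varepsilon A_\alpha$.

For a planar configuration $u=(\Phi,A_1,A_2)$, put $D_\pm=D_1\pm iD_2$ and
$$
W(u)=\tfrac18\int(|\Phi|^2-1)^2,\qquad E(u)=\tfrac12\int\big(|D_x\Phi|^2+F_{12}^2\big)+W(u),
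$$
$$
\mathcal B(u)=\big(D_+\Phi,\ F_{12}+\tfrac12(|\Phi|^2-1)\big).
$$
Variations of $u$ are written $w=(\psi,a)$ with $a\in\mathbb R^2\cong\mathbb C$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to real $L^2(\mathbb R^2)$. Gauge transformations act by $\theta\cdot u=(e^{i\theta}\Phi,A+\nabla_x\theta)$ and $\theta\cdot w=(e^{i\theta}\psi,a)$. Define
$$
Jw=(i\psi,0),\qquad \mathcal G_u\theta=(i\Phi\theta,\nabla_x\theta),\qquad \mathcal G_u^*w=(i\Phi,\psi)-\operatorname{div}a,
$$
$$
\nabla_\alpha w=(D_\alpha\psi,\partial_\alpha a),\qquad V_\alpha=(D_\alpha\Phi,F_{\alpha1},F_{\alpha2}).
$$
On gauge-invariant functions $\nabla_\alpha=\partial_\alpha$. For a family $(Y_\alpha)$ let $\operatorname{Div}Y=(\kappa_0\nabla_0+\kappa_1)Y_0-\nabla_jY_j$, and let $\Box=\operatorname{Div}\nabla$. Then (1.1), for $U=(u,A_\alpha)$, reads
$$
S_u:=E'(u)+\varepsilon^2\big(\operatorname{Div}V+\iota W'(u)\big)=0,\qquad
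S_\alpha:=-\mathcal G_u^*V_\alpha+\varepsilon^2\operatorname{Div}F_{\cdot\,\alpha}=0. \tag{1.2}
$$

We use the following known facts [JT, St, Pa1], collected in [GJ, §2].

* The moduli space $M_N\cong\mathbb C^N$ of monic polynomials of degree $N$ parametrizes a smooth family of vortices $\mathfrak u(x;q)=(\varphi,\mathcal A)$. They satisfy $\mathcal B(\mathfrak u)=0$, $|\varphi|\le1$, and $|\varphi|\to1$ at infinity. The zeros of $\varphi$, with multiplicity, are the roots of $q$.
* Bogomolny's identity $E(u)=\pi N+\frac12\|\mathcal B(u)\|^2$ holds for $u\in\mathfrak u+H^1$.
* There are smooth functions $\chi_\mu(x;q)$, $\mu=1,\dots,2N$, such that the fields $n_\mu=\partial_{q^\mu}\mathfrak u-\mathcal G_{\mathfrak u}\chi_\mu$ form a basis of the $L^2$ kernel of $(\mathcal B'(\mathfrak u),\mathcal G_{\mathfrak u}^*)$. Locally uniformly in $q$, all derivatives of $\mathfrak u$ and $\chi_\mu$ are bounded, and $n_\mu$ decays exponentially with all its derivatives.

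The metric on $M_N$ is $g_{\mu\nu}=\langle n_\mu,n_\nu\rangle$. The limit equation for $q:[0,T)\times\mathbb R^n\to M_N$ is
$$
\kappa_0\nabla^g_0\partial_0q+\kappa_1\partial_0q-\nabla^g_j\partial_jq+\iota\operatorname{grad}_gW(q)=0. \tag{1.3}
$$
The associated ansatz $U^0=(u^0,A^0_\alpha)$ is
$$
u^0=\mathfrak u(x;q(y)),\qquad A^0_\alpha=\sum_\mu\partial_\alpha q^\mu\chi_\mu .
$$
We write $F^0$ for its curvature and $v_\alpha=V_\alpha[U^0]=\sum_\mu\partial_\alpha q^\mu n_\mu$. The same field in the original coordinates is denoted $U^0_\varepsilon$.

### 1.2 Previous results

For $d=2$, Manton's approximation [Ma] was justified on times of order $1/\varepsilon$ by Stuart [St] ($N=2$, including near-critical coupling) and Palvelev [Pa2] (all $N$).

For $d\ge3$, the strongest result I know is due to Geevechi and Jerrard [GJ, Theorem 1], extending [Ge]. They assume that $\iota=0$, that $q$ has relatively compact range, and that $\partial_jq,\ \kappa_0\partial_0q\in L^\infty H^{2d+11}(\mathbb R^n)$. They obtain a solution within $O(\varepsilon^2)$ of $U^0_\varepsilon$ for $t<T_0/\varepsilon$, for **some** $T_0\in(0,T)$. Their data may be perturbed by $O(\varepsilon^2)$ in a high Sobolev norm, subject to an orthogonality condition. For $\iota\ne0$ they treat only periodic $q$, and they raise the problem of relaxing the decay assumption.

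Other work concerns different regimes. The papers [CJ, PPS] derive macroscopic laws of motion, without resolving interacting cores. Li and Orriols [LO] derive the moduli space functional for static minimizers. Stability of planar vortices is studied in [Ha, Zh, LPPSS].

### 1.3 New results

Give the indices weights: $|j|=1$, while $|0|=1$ if $\kappa_0>0$ and $|0|=2$ if $\kappa_0=0$. The weight $|I|$ of a string of indices is the sum of their weights. We say that $q$ satisfies $(H_r)$ if the derivatives $(\nabla^g)^I\partial_\alpha q$ with $|I|+|\alpha|\le r$ are continuous and have $g$-length at most $\Theta$.

Constants depend only on $N,d,\kappa_0,\kappa_1,\iota,\Theta$ and on orders of differentiation. **They do not depend on $T$ or on the range of $q$.**

**Theorem 1.** *Let $0<T\le\infty$, and let $q$ solve (1.3) and satisfy $(H_r)$ with $r=\lfloor 3d/2\rfloor+9$. There are $c,C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, system (1.1) has a solution $U_\varepsilon$ on*
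$$0\le t<\varepsilon^{-1}\min\{T,\ c|\log\varepsilon|\}$$
*which satisfies, in the original coordinates,*
$$
\|(U_\varepsilon-U_\varepsilon^0)(t)\|_{W^{2,\infty}(\mathbb R^d)}+\kappa_0\|\nabla_t(U_\varepsilon-U^0_\varepsilon)(t)\|_{W^{1,\infty}(\mathbb R^d)}\le C\varepsilon^2e^{C\varepsilon t}. \tag{1.4}
$$
*Derivatives are covariant with respect to $U^0_\varepsilon$. If $q$ is periodic in $y'$, then $U_\varepsilon$ is periodic.*

The hypotheses of [GJ, Theorems 1 and 2] imply $(H_r)$, by Sobolev embedding and (1.3). When the range of $q$ is relatively compact, covariant and ordinary norms are equivalent. So Theorem 1 gives the existence statements and estimates of both theorems **with $T_0=T$**. It also removes decay, compactness and periodicity, and adds the logarithmic time scale.

The second theorem concerns all solutions. For a solution $U$ of (1.2), set $\Gamma=F-F^0$ and define the relative energy density
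$$
\begin{aligned}
h(y)={}&\inf_{\theta\in H^1(\mathbb R^2)}\Big\{\min\big(1,\|\theta\cdot u-u^0\|^2\big)+\kappa_0\|\theta\cdot V_0-v_0\|^2+\sum_j\|\theta\cdot V_j-v_j\|^2\Big\}\\
&+\varepsilon^{-2}\big(E(u)-\pi N\big)+h_F,\qquad
h_F=\frac{\varepsilon^2}2\Big(\kappa_0\sum_j\|\Gamma_{0j}\|^2+\sum_{j<l}\|\Gamma_{jl}\|^2\Big).
\end{aligned}
$$
For $p\in\mathbb R^n$ let $\rho_p(y')=\exp(-\sqrt{1+|y'-p|^2})$ and $\mathcal H_p(y_0)=\int\rho_p\,h\,dy'$.

Call $U$ *admissible* if, in some gauge, $U-U^0$ is a $C^2$ function of $y$ with values in $H^2(\mathbb R^2)$, and $\mathcal H_p$ is locally bounded in $y_0$. This condition is qualitative: none of these norms enters the estimate.

**Theorem 2.** *Let $q$ be a smooth solution of (1.3) with $|\partial_\alpha q|_g+|\nabla^g_\alpha\partial_\beta q|_g\le\Theta$. There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every admissible solution satisfies*
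$$
\mathcal H_p(y_0)\le Ce^{Cy_0}\big(\mathcal H_p(0)+\varepsilon^2\big) \tag{1.5}
$$
*for all $p$, as long as it and $q$ exist.*

No smallness or orthogonality is assumed. For $d=3$ and $\kappa_0>0$, data at distance $\sigma\le1$ from those of $U^0_\varepsilon$ in $H^1\times L^2(\mathbb R^3)$ have $\mathcal H_p(0)\lesssim\sigma^2/\varepsilon$. Thus perturbations of size $o(\varepsilon^{1/2})$ in $H^1\times L^2$ leave the limit dynamics unchanged. In [GJ] they must be $O(\varepsilon^2)$ in $H^5\times H^4$. Theorem 2 is an a priori estimate and does not assert existence. Section 6 applies both theorems to reconnection.

### 1.4 Method and credits

The scheme for Theorem 1, an expansion followed by a correction in a perturbative Lorenz-type gauge, is that of [GJ]. There $T_0$ comes from a nonlinear equation for the first tangential corrector. We show that its nonlinearity vanishes identically. A new energy, built from the Bogomolny operator of the corrected field, then gives growth at a fixed exponential rate. The factorization of the Hessian is classical [We, St].

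Theorem 2 uses the relative energy method [Da, Str]. It views the moduli space as a strong constraint, as in [RU, SZ]. The new ingredient is an extension of $v_\alpha$ to vector fields that are defined on an $L^2$ neighbourhood of $u^0$ and preserve $\mathcal B$ exactly.

## 2. Preliminaries

### 2.1 Identities

The following hold for every configuration, by direct computation. The first is [GJ, Lemma 1].
$$
\mathcal G_u^*S_u=-\varepsilon^2\operatorname{Div}(S_\alpha),\qquad \nabla_\alpha V_\beta-\nabla_\beta V_\alpha=-\mathcal G_uF_{\alpha\beta}. \tag{2.1}
$$
With $\gamma_\alpha(w)=(i\psi,D_\alpha\Phi)$,
$$
\nabla_\alpha\mathcal G_u\theta=\mathcal G_u\partial_\alpha\theta+\theta JV_\alpha,\qquad \mathcal G_u^*\nabla_\alpha w=\partial_\alpha\mathcal G_u^*w+\gamma_\alpha(w). \tag{2.2}
$$
Replacing $(u,A_\alpha)$ by $(u+w,A_\alpha+b_\alpha)$ changes $V_\alpha$ into
$$
V_\alpha+\nabla_\alpha w-\mathcal G_ub_\alpha-b_\alpha Jw. \tag{2.3}
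$$
Put $\Lambda=\mathcal G_u^*\mathcal G_u=-\Delta_x+|\Phi|^2$ and $b\cdot JV=\kappa_0b_0JV_0-b_jJV_j$. The linearization of (1.2) is therefore
$$
\begin{aligned}
S_u'(w,b)&=E''w+\varepsilon^2\big(\Box w-\mathcal G_u\operatorname{Div}b-2\,b\cdot JV+\iota W''w\big),\\
S_\alpha'(w,b)&=\Lambda b_\alpha-\partial_\alpha\mathcal G_u^*w-2\gamma_\alpha(w)+\varepsilon^2\big(\Box b_\alpha-\partial_\alpha\operatorname{Div}b\big).
\end{aligned}\tag{2.4}
$$

Combine $\mathcal B'(u)$ and $\mathcal G_u^*$ into one operator, with $\mathcal G_u^*w$ as the imaginary part of the second entry:
$$
\mathcal D_uw=\big(D_+\psi-i\Phi a,\ \bar\Phi\psi-i\partial_-a\big),\qquad \partial_\pm=\partial_1\pm i\partial_2.
$$
With the pointwise product $w'*w=(-ia'\psi-i\psi'a,\ \overline{\psi'}\psi)$,
$$
\mathcal D_{u+w'}w=\mathcal D_uw+w'*w,\qquad[\nabla_\alpha,\mathcal D_u]w=V_\alpha*w. \tag{2.5}
$$
The adjoint is $\mathcal D_u^*(f_1,f_2)=(-D_-f_1+\Phi f_2,\ i\bar\Phi f_1-i\partial_+f_2)$. Hence $L=\mathcal D_u^*\mathcal D_u$ is
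$$
Lw=\big((-D_x^2-F_{12}+|\Phi|^2)\psi+i(D_-\Phi)a,\ \ \Lambda a-i\overline{D_-\Phi}\,\psi\big).
$$
By Bogomolny's identity, $E''(u)+\mathcal G_u\mathcal G_u^*-L$ is multiplication by a matrix that is linear in $\mathcal B(u)$. At a vortex one also finds
$$
\mathcal D\mathcal D^*=\operatorname{diag}\big(-D_x^2+\tfrac12(1+|\varphi|^2),\ \Lambda\big). \tag{2.6}
$$

### 2.2 Estimates uniform over $M_N$

Sobolev spaces $H^k$ on $\mathbb R^2$ are defined with the covariant derivatives of the vortex.

**Lemma 2.1.** *Uniformly over $M_N$, the operators $\Lambda^{-1}$ and $(\mathcal D\mathcal D^*)^{-1}$ are bounded from $H^k$ to $H^{k+2}$ for $k\ge-1$. Consequently*
$$R=\mathcal D^*(\mathcal D\mathcal D^*)^{-1}:H^k\to H^{k+1}$$
*is a bounded right inverse of $\mathcal D$. Put $Q=R\mathcal D$. Then $P=1-Q$ is the orthogonal projection onto $\ker\mathcal D$, it is bounded from $L^2$ to every $H^k$, and $LRR^*=Q$. Also $W'(\mathfrak u)$ is bounded in every $H^k$.*

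*Proof.* We have $|\varphi|\le1$ and $|F_{12}|\le\frac12$. Elliptic estimates for $\mathcal B=0$, in Coulomb gauges on unit balls, therefore bound all covariant derivatives of $\varphi$ and $F_{12}$.

Since $W\le\pi N$, the set $\{|\varphi|^2\le\frac12\}$ has measure at most $32\pi N$. By Hölder's inequality and $\|f\|_{L^4}^2\lesssim\|f\|\|\nabla_xf\|$,
$$\|f\|^2\le2\|\varphi f\|^2+C\sqrt N\,\|f\|\,\|\nabla_xf\|.$$
So $\Lambda$ is uniformly coercive, as also observed in [GJ]. By (2.6), so is $\mathcal D\mathcal D^*$. Elliptic regularity gives the mapping properties, including that of $P$, since $LP=0$.

The translation mode $(D_1\varphi,iF_{12})$ lies in $\ker\mathcal D$ and has squared norm at most $2\pi N$. Hence $F_{12}$ and $W'(\mathfrak u)=(-F_{12}\varphi,0)$ are bounded in every $H^k$. ∎

Identify $TM_N$ with $\ker\mathcal D$ through the $n_\mu$. The connection $P\nabla$ is metric. It is torsion-free by (2.1), because $P\mathcal G=0$. Hence $P\nabla=\nabla^g$, and (1.3) says
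$$
P\tau=0,\qquad\text{where}\quad \tau:=\operatorname{Div}v+\iota W'(u^0). \tag{2.7}
$$

**Lemma 2.2.** *Under $(H_r)$, the following are bounded in every $H^k$, uniformly in $y$:*

* *$\nabla^Iv_\alpha$, for $|I|+|\alpha|\le r$;*
* *$\partial^IF^0_{\alpha\beta}$, for $|I|+\max(|\alpha|,|\beta|)\le r$.*

*Iterated commutators with $\nabla$, of weight at most $r$, of the operators in Lemma 2.1 have the same mapping properties as those operators. The bounds on $v,\nabla v,F^0,\partial F^0$ use only the first two derivatives of $q$. The curvature tensor of $M_N$ and each of its covariant derivatives are bounded.*

*Proof.* For a section $c$ of $\ker\mathcal D$, differentiating $\mathcal Dc=0$ gives
$$\nabla_\alpha c=\nabla^g_\alpha c-R(v_\alpha*c). \tag{2.8}$$
Apply (2.5), (2.8) and $[\nabla,K^{-1}]=-K^{-1}[\nabla,K]K^{-1}$ repeatedly. Every derivative of $v$, and every commutator, becomes a finite sum of multilinear expressions in covariant derivatives of $q$, of the same total weight. These expressions are built from pointwise products and the operators of Lemma 2.1, so they are bounded.

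By (2.1), $\mathcal GF^0_{\alpha\beta}\in L^2$, so $F^0_{\alpha\beta}\in H^1$. Applying $\mathcal G^*$ and (2.2) gives
$$F^0_{\alpha\beta}=2\Lambda^{-1}(iD_\alpha\varphi,D_\beta\varphi),$$
which is bilinear in $v_\alpha,v_\beta$. Finally, with $P_\alpha=[\nabla_\alpha,P]$,
$$[\nabla^g_\alpha,\nabla^g_\beta]c=-P(F^0_{\alpha\beta}Jc)+[P_\alpha,P_\beta]c.$$
This tensor and its covariant derivatives are expressions of the same kind. ∎

### 2.3 A weighted energy identity

Let $\langle\cdot,\cdot\rangle_0$ and $\|\cdot\|_0$ refer to $L^2(\rho_p\,dx\,dy')$, and write $\nabla'=(\nabla_j)_j$. Suppose that $\nabla$ is metric with bounded curvature, that $\mathcal K(y)$ is symmetric on $L^2(\mathbb R^2)$, and that $\Box\eta+\mathcal K\eta=f$. Set
$$e_{\mathcal K}(\eta)=\kappa_0\|\nabla_0\eta\|_0^2+\|\nabla'\eta\|_0^2+\langle\mathcal K\eta,\eta\rangle_0 .$$
Pairing the equation with $\nabla_0\eta$ and using $|\nabla'\rho_p|\le\rho_p$ gives
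$$
\partial_0e_{\mathcal K}+2\kappa_1\|\nabla_0\eta\|_0^2=2\langle f,\nabla_0\eta\rangle_0+\langle[\nabla_0,\mathcal K]\eta,\eta\rangle_0+O\big(\|\nabla'\eta\|_0(\|\nabla_0\eta\|_0+\|\eta\|_0)\big). \tag{2.9}
$$
A single factor $\|\nabla_0\eta\|_0$ on the right is harmless. It is controlled by the energy if $\kappa_0>0$, and it is absorbed by Young's inequality if $\kappa_0=0$.

The linear evolution problems below are covariant wave or heat systems with bounded curvature and bounded potentials. For compactly supported data and sources, they are solved in temporal gauge by the usual Galerkin method. The weighted estimates then give solutions for general data by truncation.

## 3. The expansion

Let $s=2m$ be the least even integer greater than $d/2+1$, and put $r_k=r-2k$. Since $s\le d/2+3$,
$$
2m\ge \tfrac n2+\tfrac52,\qquad r_m-2-s>\tfrac n2. \tag{3.1}
$$
In this section all operators are those of $U^0$.

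Let $X^\sigma$ be the class of $\varepsilon$-independent fields $f$ such that, for every $k$, there is $C$ with
$$
\|\nabla^If(y_0)\|_{L^2(B_1(p);H^k)}\le Ce^{Cy_0}\qquad(|I|\le\sigma,\ p\in\mathbb R^n,\ 0\le y_0<T).
$$
Sobolev's inequalities hold for covariant derivatives by Kato's inequality. So $X^\sigma$ is closed under products when $\sigma>n/2$, and derivatives of weight less than $\sigma-n/2$ are bounded pointwise by $Ce^{Cy_0}$. For $\sigma\le r$, the operators of Lemma 2.1 preserve $X^\sigma$.

**Proposition 3.1.** *For $1\le k\le m$ there are $w_k\in X^{r_k}$ and $b_{k,\alpha}\in X^{r_k+1-|\alpha|}$ with the following property. For*
$$\bar U=U^0+\sum_{k=1}^m\varepsilon^{2k}(w_k,b_k),$$
*the quantity $\varepsilon^{-2m-2}S[\bar U]$ is a polynomial in $\varepsilon^2$ with coefficients in $X^{r_m-3}\subset X^s$. Moreover, $Qw_1$ and its derivatives of weight at most $r_1$ are bounded in every $H^k$, uniformly in $y$.*

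*Proof.* Write $E'(u^0+w)=E''w+E_2(w,w)+E_3(w,w,w)$, with $E_2,E_3$ symmetric multilinear maps. The key cancellation is
$$
PE_2(c,c')=0\qquad\text{for }c,c'\in\ker\mathcal D. \tag{3.2}
$$
To see it, write $\mathcal B(u^0+w)=\mathcal B'w+\mathcal B_2(w,w)$. For $c''\in\ker\mathcal D\subset\ker\mathcal B'$, Bogomolny's identity gives
$$\langle E'(u^0+w),c''\rangle=\langle\mathcal B'w+\mathcal B_2(w,w),\ 2\mathcal B_2(w,c'')\rangle .$$
The part quadratic in $w$ vanishes when $\mathcal B'w=0$. Polarization gives (3.2).

*Structure of the coefficients.* The coefficient of $\varepsilon^0$ in $S[\bar U]$ vanishes, since $E'(u^0)=0$ and $\mathcal G^*v_\alpha=0$. We shall impose $\mathcal G^*w_k=0$. By (2.4), the coefficients of $\varepsilon^{2k}$ are then
$$
E''w_k+f_k,\qquad \Lambda b_{k,\alpha}-2\gamma_\alpha(w_k)+g_{k,\alpha}, \tag{3.3}
$$
where $f_k,g_k$ involve only correctors of index less than $k$. In particular, $f_1=\tau$ and $g_{1,\alpha}=\operatorname{Div}F^0_{\cdot\,\alpha}$.

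If the earlier correctors have the stated regularity, then
$$f_k\in X^{r_k},\qquad g_{k,\alpha}\in X^{r_k+1-|\alpha|}. \tag{3.4}$$
Indeed, their contributions to $V_\beta$ lie in $X^{r_{k-1}-|\beta|}$, and their contributions to $F_{\beta\alpha}$ lie in $X^{r_{k-1}+1-|\alpha|-|\beta|}$. The same holds for $v$ and $F^0$ by Lemma 2.2. The operator $\operatorname{Div}$ costs weight $2-|\beta|$ on the $\beta$ component.

We now argue by induction. Assume that the coefficients of order less than $2k$ vanish and that $Pf_k=0$. For $k=1$ this is (2.7).

*Normal part.* The coefficient of $\varepsilon^{2k}$ in the first identity of (2.1) gives $\mathcal G^*f_k=0$. Put $z_k=-RR^*f_k$, so that $Lz_k=-f_k$ and $Pz_k=0$.

We have $L=E''+\mathcal G\mathcal G^*$ and $\mathcal G^*E''=0$, so $\Lambda\mathcal G^*z_k=0$. Hence $\mathcal G^*z_k=0$ and $E''z_k=-f_k$. For any section $c_k\in X^{r_k}$ of $\ker\mathcal D$, both expressions in (3.3) therefore vanish if
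$$w_k=z_k+c_k,\qquad b_{k,\alpha}=\Lambda^{-1}\big(2\gamma_\alpha(w_k)-g_{k,\alpha}\big).$$

*Tangential part.* We choose $c_k$ so that $Pf_{k+1}=0$. Up to terms involving only earlier correctors, $f_{k+1}$ equals
$$
\Box w_k-\mathcal G\operatorname{Div}b_k-2\,b_k\cdot Jv+\iota W''w_k+\sum_{k'=1}^kE_2(w_{k'},w_{k+1-k'}).
$$
The projection $P$ kills the second term. By (3.2), the part of the projected last sum that depends on $c_k$ is $2PE_2(z_1,c_k)$. This holds for $k=1$ as well as for $k>1$.

For a section $c$ of $\ker\mathcal D$, we have $P\nabla_\alpha\nabla_\alpha c=\nabla^g_\alpha\nabla^g_\alpha c-P_\alpha^2c$. Thus $Pf_{k+1}=0$ is the **linear** equation
$$
\Box^gc_k+\mathcal Tc_k=\tilde f_k, \tag{3.5}
$$
where $\Box^g$ is formed with $\nabla^g$ and
$$
\mathcal Tc=(P_jP_j-\kappa_0P_0^2)c-4P\big(\Lambda^{-1}\gamma(c)\cdot Jv\big)+\iota PW''c+2PE_2(z_1,c).
$$
The source $\tilde f_k$ is independent of $c_k$. It lies in $X^{r_k-1}$, because $P\Box z_k=-[\Box,P]z_k$ involves derivatives of $z_k$ of weight at most one.

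Since $z_1=-RR^*\tau$, Lemma 2.2 shows that $z_1$ and the endomorphism $\mathcal T$ have derivatives of weight at most $r_1$ bounded **uniformly in time**.

Solve (3.5) with zero Cauchy data. Commute the equation with up to $r_k-1$ spatial derivatives, add $\|c_k\|_0^2$ to the energy, and use (2.9) and Gronwall's inequality. This bounds $r_k$ spatial derivatives of $c_k$, and $r_k-1$ spatial derivatives of $\kappa_0\nabla_0^gc_k$, by $Ce^{Cy_0}$. The equation itself bounds the remaining derivatives of weight at most $r_k$. By (2.8), $c_k\in X^{r_k}$, which closes the induction.

The count that proved (3.4) puts all remaining coefficients of $S[\bar U]$ in $X^{r_m-3}$. ∎

## 4. Proof of Theorem 1

Let $T_\varepsilon=\min\{T,c|\log\varepsilon|\}$. We choose $c$ so small that each of the finitely many factors $Ce^{CT_\varepsilon}$ below is at most $\varepsilon^{-1/10}$ for small $\varepsilon$.

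**In this section $\nabla,V,\gamma,\mathcal G,\mathcal D,L,\Lambda,P,Q$ refer to $\bar U=(\bar u,\bar A_\alpha)$.**

### 4.1 The background

By Proposition 3.1 and (3.1), the fields
$$\bar\Phi,\qquad \bar F_{12},\qquad V_\alpha,\qquad\bar F_{\alpha\beta},\qquad\varepsilon^{-2}\mathcal B(\bar u)$$
are bounded uniformly in $\varepsilon$ for $y_0<T_\varepsilon$. So are their covariant derivatives of weight at most $s$ in $y$ and order at most $s+1$ in $x$.

For the last field, put $\bar w=\bar u-u^0=O(\varepsilon)$ and note that
$$\mathcal B(\bar u)=\varepsilon^2\mathcal B'(u^0)z_1+\sum_{k\ge2}\varepsilon^{2k}\mathcal B'(u^0)w_k+\mathcal B_2(\bar w,\bar w).$$
The possibly growing term $c_1$ has dropped out at order $\varepsilon^2$.

The operators $\mathcal D\mathcal D^*$ and $\Lambda$ are $O(\varepsilon)$ perturbations of those of $u^0$, so they are uniformly coercive. Define $P,Q$ as in Lemma 2.1. Then $PL=0$ and $\|Qw\|\lesssim\|\mathcal Dw\|$. By (2.5), the first and second commutators of $P$ with $\nabla_\alpha$ are bounded on $L^2$.

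### 4.2 Gauge fixing

Seek $U=\bar U+(w,b)$, and put $\xi=(w,\varepsilon b)$. Following [GJ], set $\mathcal Z=\mathcal G^*w+\varepsilon^2\operatorname{Div}b$ and solve
$$
S_u[U]+\mathcal G_u\mathcal Z=0,\qquad S_\alpha[U]+\partial_\alpha\mathcal Z=0. \tag{4.1}
$$
By (2.4), this system is
$$
\begin{aligned}
(\Box+\varepsilon^{-2}L)w&=2\,b\cdot JV+\mathcal Cw+\varepsilon^{-2}f_u,\\
(\Box+\varepsilon^{-2}\Lambda)(\varepsilon b_\alpha)&=2\varepsilon^{-1}\gamma_\alpha(w)+\varepsilon^{-2}f_\alpha,
\end{aligned}\tag{4.2}
$$
with $f=-(S_u,\varepsilon S_\alpha)[\bar U]-\mathcal N(\xi)$. The matrix $\mathcal C$ comes from $\varepsilon^{-2}\mathcal B(\bar u)$ and $\iota W''$, and it is bounded together with $s$ derivatives.

The nonlinearity $\mathcal N$ is a sum of quadratic and cubic monomials in $\xi$, $D_x\xi$ and $\varepsilon\nabla_\alpha\xi$. Each monomial has at most one differentiated factor, and its coefficient is affine in $\bar\Phi$. A time derivative occurs even when $\kappa_0=0$, through the term $(i\psi,\varepsilon D_0\psi)$.

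### 4.3 The linear estimate

Let $\|\xi\|_k$ be the sum of the norms $\|\cdot\|_0$ of all derivatives of order at most $k$ formed from $D_x$ and $\varepsilon\nabla'$. Define
$$
\|\xi\|_{\mathbf X}^2=\sup_p\Big(\sup_{y_0<T_\varepsilon}\big(\|\xi\|_{s+1}^2+\kappa_0\|\varepsilon\nabla_0\xi\|_s^2\big)+\int_0^{T_\varepsilon}\|\varepsilon\nabla_0\xi\|_s^2\Big),\qquad
\|f\|_{\mathbf Y}^2=\sup_p\int_0^{T_\varepsilon}\|f\|_s^2 .
$$
Let $I_0=\sup_p(\|\xi\|_{s+1}+\kappa_0\|\varepsilon\nabla_0\xi\|_s)$, evaluated at $y_0=0$.

**Proposition 4.1.** *For a given $f$, the solution of (4.2) satisfies*
$$\|\xi\|_{\mathbf X}\le Ce^{CT_\varepsilon}\varepsilon^{-2}\big(\|f\|_{\mathbf Y}+I_0\big).$$

*Proof. Low order.* For a large constant $K$, set
$$
\mathcal E=e_0(Pw)+e_{L/\varepsilon^2}(Qw)+\sum_\alpha\Big(e_{\Lambda/\varepsilon^2}(\varepsilon b_\alpha)-4\langle b_\alpha,\gamma_\alpha(w)\rangle_0\Big)+K\|w\|_0^2 .
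$$
Since $\|\gamma(w)\|_0\lesssim\|w\|_0$, coercivity gives
$$
\mathcal E\approx\kappa_0\|\nabla_0\xi\|_0^2+\|\nabla'\xi\|_0^2+\|w\|_0^2+\|b\|_0^2+\|\nabla_xb\|_0^2+\varepsilon^{-2}\|\mathcal Dw\|_0^2 .
$$

Apply $P$ and $Q$ to the first equation of (4.2). Because
$$\|[\Box,P]w\|_0\lesssim\kappa_0\|\nabla_0w\|_0+\|\nabla'w\|_0+\|w\|_0,$$
both $\Box Pw$ and $(\Box+\varepsilon^{-2}L)Qw$ have norm $O(\mathcal E^{1/2}+\varepsilon^{-2}\|f\|_0)$.

The commutator terms in (2.9) satisfy
$$
\varepsilon^{-2}|\langle[\nabla_0,L]Qw,Qw\rangle_0|=2\varepsilon^{-2}|\langle V_0*Qw,\mathcal Dw\rangle_0|\lesssim\mathcal E,\qquad
|\langle[\partial_0,\Lambda]b_\alpha,b_\alpha\rangle_0|\lesssim\mathcal E .
$$

In (2.9) for $\varepsilon b_\alpha$, the source $2\varepsilon^{-1}\gamma_\alpha$ contributes $4\langle\gamma_\alpha,\partial_0b_\alpha\rangle_0$. The derivative of the cross term in $\mathcal E$ cancels this contribution and leaves
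$$-4\langle b_\alpha,\partial_0\gamma_\alpha\rangle_0=O\big(\mathcal E^{1/2}(\|\nabla_0w\|_0+\|w\|_0)\big).$$
Adding these estimates gives
$$
\partial_0\mathcal E+\kappa_1\|\nabla_0\xi\|_0^2\lesssim\big(\mathcal E^{1/2}+\varepsilon^{-2}\|f\|_0\big)\big(\mathcal E^{1/2}+\|\nabla_0\xi\|_0\big). \tag{4.3}
$$

*High order.* Let $\mathcal L=\operatorname{diag}(L,\Lambda)$ and $M=\mathcal L-\varepsilon^2\nabla_j\nabla_j$. In the original coordinates, $M$ is the covariant Laplacian plus a bounded potential. System (4.2) has the form
$$\varepsilon^2(\kappa_0\nabla_0+\kappa_1)\nabla_0\xi+M\xi=f+\varepsilon B\xi,$$
where the matrix $B$ is bounded together with $s$ derivatives.

The commutator of $M^{s/2}$ with $\nabla_0$ has order at most $s-1$ in $(D_x,\varepsilon\nabla')$ and has bounded coefficients. The same holds for the second commutator when $\kappa_0>0$. So $\eta=M^{s/2}\xi$ satisfies $(\Box+\varepsilon^{-2}\mathcal L)\eta=\varepsilon^{-1}\tilde f$, with
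$$\|\tilde f\|_0\lesssim\varepsilon^{-1}\|f\|_s+\|\xi\|_s+\kappa_0\|\varepsilon\nabla_0\xi\|_s .$$
For $\mathcal E_s=\varepsilon^2e_{\mathcal L/\varepsilon^2}(\eta)\ge0$, identity (2.9) gives
$$
\partial_0\mathcal E_s+2\kappa_1\|\varepsilon\nabla_0\eta\|_0^2\lesssim\big(\|\tilde f\|_0+\|\eta\|_1\big)\|\varepsilon\nabla_0\eta\|_0+\|\eta\|_1^2. \tag{4.4}
$$
Elliptic estimates for $M$ and interpolation give
$$
\|\xi\|_{s+1}^2\lesssim\mathcal E_s+\|\xi\|_0^2,\qquad
\|\varepsilon\nabla_0\xi\|_s\lesssim\|\varepsilon\nabla_0\eta\|_0+\|\varepsilon\nabla_0\xi\|_0+\|\xi\|_s .
$$
Combining (4.3) and (4.4), we obtain, for some $c'>0$,
$$
\partial_0(\mathcal E+\mathcal E_s)+c'\|\varepsilon\nabla_0\xi\|_s^2\le C(\mathcal E+\mathcal E_s)+C\varepsilon^{-4}\|f\|_s^2 .
$$
Initially $\mathcal E+\mathcal E_s\lesssim\varepsilon^{-2}I_0^2$. Gronwall's inequality completes the proof. ∎

### 4.4 The nonlinear problem

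If $\kappa_0=0$, take $\xi(0)=0$. If $\kappa_0>0$, prescribe at $y_0=0$, as in [GJ],
$$
w=\nabla_0w=0,\quad b_j=\partial_0b_j=0,\quad(\Lambda-\varepsilon^2\partial_j\partial_j)b_0=-S_0[\bar U],\quad\kappa_0\partial_0b_0=-\kappa_1b_0 .
$$
In both cases $\mathcal Z(0)=0$. In the second case $S_0[U](0)=0$ as well. Coercivity of $\Lambda$ and Proposition 3.1 give
$$I_0+\|(S_u,\varepsilon S_\alpha)[\bar U]\|_{\mathbf Y}\le\varepsilon^{2m+2-1/10}.$$

On any unit cube in the original coordinates, the $H^k$ norm of $\xi$ is at most $C\varepsilon^{-n/2}\sup_p\|\xi\|_k$. On such cubes $H^s$ is an algebra. In each monomial of $\mathcal N$, put the weight $\rho_p$ on the differentiated factor, if there is one. For $\|\xi\|_{\mathbf X},\|\xi'\|_{\mathbf X}\le\varrho\le\varepsilon^{n/2}$, this gives
$$
\|\mathcal N(\xi)-\mathcal N(\xi')\|_{\mathbf Y}\le C(1+T_\varepsilon)^{1/2}\varepsilon^{-n/2}\varrho\,\|\xi-\xi'\|_{\mathbf X}.
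$$

Take $\varrho=2\varepsilon^{2m-1/5}$. By Proposition 4.1, the Picard map for (4.2) sends $0$ into the ball of radius $\varrho/2$. By (3.1), its Lipschitz constant on the ball of radius $\varrho$ is at most
$$2\varepsilon^{2m-2-n/2-2/5}\le2\varepsilon^{1/10}.$$
So it has a unique fixed point $\xi$ in that ball, and this solves (4.1).

By (2.1) and (4.1),
$$\varepsilon^2\Box\mathcal Z+(-\Delta_x+|\Phi|^2)\mathcal Z=0.$$
The Cauchy data of $\mathcal Z$ vanish, since $\partial_0\mathcal Z=-S_0[U]$. By (2.9) and Gronwall's inequality, $\mathcal Z=0$. Hence $U$ solves (1.2).

Since $s>d/2+1$, Sobolev embedding bounds the contribution of $\xi$ to (1.4) by $C\varepsilon^{2m-n/2-1/5}\le C\varepsilon^2$. The contribution of $\bar U-U^0$ is at most $C\varepsilon^2e^{Cy_0}$. Every step of the construction preserves periodicity. This proves Theorem 1. ∎

**Remark.** The proof works for any larger $m$ and larger even $s$ satisfying (3.1). If all derivatives of $q$ are bounded, it therefore gives admissible solutions that agree with the expansion to any prescribed order in $\varepsilon$, with $c$ depending on the order.

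## 5. Proof of Theorem 2

In this section $\nabla,\gamma,\mathcal G,\mathcal D,R,\Lambda$ refer to $U^0$, while $\tilde\nabla$ and $\widetilde{\operatorname{Div}}$ refer to $U$. We abbreviate $\mathcal B=\mathcal B(u)$ and put
$$\delta(y)=\inf_{\theta\in H^1}\|\theta\cdot u-u^0\|.$$

### 5.1 A gauge slice in $L^2$

**Lemma 5.1.** *For $\theta,\theta'\in H^1$,*
$$
\|e^{i\theta}-e^{i\theta'}\|\lesssim\|\theta\cdot u-u^0\|+\|\theta'\cdot u-u^0\|. \tag{5.1}
$$
*The function $\delta$ is continuous. There is $\delta_0=\delta_0(N)>0$ with the following property. On $\Omega=\{\delta<\delta_0\}$ there is a $C^1$ map $y\mapsto\theta_*\in H^3$ such that $w=\theta_*\cdot u-u^0$ satisfies*
$$\mathcal G^*w=0,\qquad\delta\le\|w\|\le C\delta .$$

*Proof.* Let $w=\theta\cdot u-u^0$, $w'=\theta'\cdot u-u^0$ and $\vartheta=\theta'-\theta$. Then
$$(e^{i\vartheta}-1)\varphi=\psi'-e^{i\vartheta}\psi,\qquad\nabla_x\vartheta=a'-a.$$
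Coercivity of $\Lambda$ gives $\|e^{i\vartheta}-1\|_{H^1}\lesssim\|w\|+\|w'\|$, which implies (5.1).

In particular, $\|e^{i\theta}-1\|$ is locally bounded in $y$ for almost minimizing $\theta$. Also $u-u^0$ is continuous in $L^2$, and $\varphi$ is continuous in $L^\infty$. It follows that $\delta$ is continuous.

Next,
$$
\mathcal G^*w'=\mathcal G^*w+\Lambda\vartheta+\big[\,|\varphi|^2(\sin\vartheta-\vartheta)+(i\varphi,(e^{i\vartheta}-1)\psi)\,\big]. \tag{5.2}
$$
On the ball of radius $\varrho$ in $H^1$, the bracket is Lipschitz into $H^{-1}$ with constant $C(\varrho^2+\|w\|)$. So for small $\|w\|$, the equation $\mathcal G^*w'=0$ has a unique small solution, and $\|\vartheta\|_{H^1}\lesssim\|w\|$. Starting from an almost minimizing $\theta$ produces $\theta_*$. Elliptic regularity gives $\theta_*\in H^3$.

For uniqueness, suppose that $w,w'$ are both small in $L^2$ and both lie in $\ker\mathcal G^*$. By (5.2), $\|\Delta_x\vartheta\|$ is small. Hence $e^{i\vartheta}-1$ is small in $H^2\subset L^\infty$. As $\vartheta$ is continuous and vanishes at infinity, it is small in $H^1$, and so it is zero.

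Thus $\theta_*$ does not depend on the almost minimizer, which gives $\|w\|\le C\delta$. The linearization $\Lambda+(\varphi,\psi)$ is an isomorphism from $H^3$ to $H^1$. The implicit function theorem and uniqueness give $C^1$ dependence on $y$. ∎

We decrease $\delta_0$ as needed below. On $\Omega$ we compute in the gauge $\theta_*$; all scalar identities are gauge invariant. Put
$$b_\alpha=A_\alpha-A^0_\alpha,\qquad \ell_\alpha=\|V_\alpha-v_\alpha\|+\|w\|.$$
Applying $\mathcal G^*$ to (2.3) gives
$$(\Lambda+(\varphi,\psi))b_\alpha=\gamma_\alpha(w)-\mathcal G^*(V_\alpha-v_\alpha).$$
Also $\tilde\nabla_\alpha w=V_\alpha-v_\alpha+\mathcal Gb_\alpha$. Therefore
$$
\|b_\alpha\|_{H^1}+\|\tilde\nabla_\alpha w\|\lesssim\ell_\alpha. \tag{5.3}
$$
Since $\mathcal Dw=\mathcal B+O(|w|^2)$ and $\|w\|_{L^4}^2\lesssim\|w\|\|w\|_{H^1}$, we also have
$$
\|w\|_{H^1}\lesssim\|w\|+\|\mathcal B\|. \tag{5.4}
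$$

### 5.2 Vector fields that preserve $\mathcal B$

Define fractional Sobolev spaces by powers of $1-D_x^2$. By the diamagnetic inequality [AHS], $H^\sigma\subset L^{2/(1-\sigma)}$ for $0\le\sigma<1$, with uniform constants. By interpolation, $R$ is bounded from $H^{\sigma-1}$ to $H^\sigma$.

Consequently, the map $Y\mapsto R(w*Y)$ has norm $O(\|w\|)$ on both $H^{1/2}$ and $H^{3/4}$, through the chains
$$
H^{1/2}\subset L^4\xrightarrow{\,w*\,}L^{4/3}\subset H^{-1/2},\qquad H^{3/4}\subset L^8\xrightarrow{\,w*\,}L^{8/5}\subset H^{-1/4}.
$$
On $\Omega$ we may therefore define $Y_\beta$ by
$$Y_\beta+R(w*Y_\beta)=v_\beta .$$
Then $\|Y_\beta-v_\beta\|_{H^{3/4}}\lesssim\|w\|$. Since $w\in L^\infty$, we have $Y_\beta\in H^1$. Applying $\mathcal D$ and using (2.5) gives $\mathcal D_uY_\beta=0$.

Differentiating the defining equation gives
$$
(1+R\,w*)\nabla_\alpha(Y_\beta-v_\beta)=-[\nabla_\alpha,R](w*Y_\beta)-R\big((\tilde\nabla_\alpha w+b_\alpha Jw)*Y_\beta+w*\nabla_\alpha v_\beta\big).
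$$
Every product on the right is $O(\ell_\alpha)$ in $L^{4/3}$, by (5.3). For the triple product, use the bound $\|b_\alpha\|_{L^8}\|w\|\|Y_\beta\|_{L^8}$. In addition, $\|b_\alpha JY_\beta\|\le\|b_\alpha\|_{L^4}\|Y_\beta\|_{L^4}$. Thus
$$\|\tilde\nabla_\alpha Y_\beta-\nabla_\alpha v_\beta\|\lesssim\ell_\alpha.$$

Let $\zeta\in[0,1]$ be a smooth function of $\|w\|^2$, equal to $1$ for $\|w\|\le\delta_0/4$ and to $0$ for $\|w\|\ge\delta_0/2$. Its support lies in the closed set $\{\delta\le\delta_0/2\}\subset\Omega$, so we extend it by zero. Define, for all $y$,
$$X_\alpha=\zeta Y_\alpha,\qquad Z_\alpha=V_\alpha-X_\alpha,\qquad\mu^2=\zeta\|w\|^2+1-\zeta .$$
Then $\mu\approx\min(1,\delta)$ and $1-\zeta\le\mu^2$. On $\Omega$ we have $\ell_\alpha\lesssim\|Z_\alpha\|+\mu$ and $\partial_\alpha\|w\|^2=2\langle w,\tilde\nabla_\alpha w\rangle$. Hence, everywhere,
$$
\mathcal B'(u)X_\alpha=0,\qquad\mathcal G_u^*X_\alpha=0, \tag{5.5}
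$$
$$
\|X_\beta-\zeta v_\beta\|\lesssim\mu,\qquad\|\tilde\nabla_\alpha X_\beta-\zeta\nabla_\alpha v_\beta\|\lesssim\|Z_\alpha\|+\mu,\qquad|\partial_\alpha\mu^2|\lesssim\mu(\|Z_\alpha\|+\mu). \tag{5.6}
$$

By (5.1) and the $L^\infty$ bound on $v_\alpha$, every $\theta\in H^1$ satisfies
$$\|\theta\cdot X_\alpha-v_\alpha\|\lesssim\min(1,\|\theta\cdot u-u^0\|).$$
Off $\Omega$ this is immediate, since the right side is bounded below. With $h_Z=\frac12(\kappa_0\|Z_0\|^2+\sum_j\|Z_j\|^2)$, it follows that
$$
h\approx\mu^2+h_Z+\varepsilon^{-2}\|\mathcal B\|^2+h_F. \tag{5.7}
$$

### 5.3 The relative energy identity

Put $\tilde h=h+\varepsilon^2$ and $\nu^2=\|Z_0\|^2+\varepsilon^2\sum_j\|\Gamma_{0j}\|^2$. Write $\simeq$ for equality up to $O(\tilde h+\nu\tilde h^{1/2})$. The product rule gives
$$
\partial_0h_Z+\kappa_1\|Z_0\|^2-\partial_j\langle Z_0,Z_j\rangle=\langle Z_0,\widetilde{\operatorname{Div}}Z\rangle+\langle Z_j,\tilde\nabla_0Z_j-\tilde\nabla_jZ_0\rangle. \tag{5.8}
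$$

**The second term.** Since $W\le E$, we have $\||\Phi|^2-1\|\lesssim1+\|\mathcal B\|$. Therefore
$$\mathcal G_uF^0_{0j}-\zeta\mathcal GF^0_{0j}=\zeta F^0_{0j}Jw+(1-\zeta)\mathcal G_uF^0_{0j}$$
has norm $O(\mu+\|\mathcal B\|)$. Using (2.1), (5.6), (5.5) and the equation $S_j=0$, we get
$$
\langle Z_j,\tilde\nabla_0Z_j-\tilde\nabla_jZ_0\rangle\simeq-\langle Z_j,\mathcal G_u\Gamma_{0j}\rangle=-\varepsilon^2\langle\operatorname{Div}F_{\cdot j},\Gamma_{0j}\rangle .
$$
Replacing $F$ by $\Gamma$ costs $O(\varepsilon\nu)$. Since $\Gamma$ is closed, this yields
$$
\langle Z_j,\tilde\nabla_0Z_j-\tilde\nabla_jZ_0\rangle\simeq-\partial_0h_F-\kappa_1\varepsilon^2\sum_j\|\Gamma_{0j}\|^2+\varepsilon^2\partial_l\langle\Gamma_{lj},\Gamma_{0j}\rangle. \tag{5.9}
$$

**The first term.** Gauge covariance and (5.5) give
$$\mathcal B'(u)Z_0=\mathcal B'(u)V_0=\tilde\nabla_0\mathcal B. \tag{5.10}$$
Hence $\langle Z_0,E'(u)\rangle=\frac12\partial_0\|\mathcal B\|^2$ exactly, and the singular force produces no error. By $S_u=0$ and (5.6),
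$$
\langle Z_0,\widetilde{\operatorname{Div}}Z\rangle\simeq-\tfrac12\varepsilon^{-2}\partial_0\|\mathcal B\|^2-\langle Z_0,\ \zeta\operatorname{Div}v+\iota W'(u)\rangle. \tag{5.11}
$$

*The potential.* Split $W=W_1+W_2$ by a smooth cutoff in $|\Phi|$. The density of $W_1$ vanishes for $|\Phi|\ge3$, and that of $W_2$ vanishes for $|\Phi|\le2$. Then $W_1'$ is Lipschitz in $\Phi$ and $|W_1'|\lesssim\big||\Phi|^2-1\big|$. It follows that
$$\|W_1'(u)-\zeta W'(u^0)\|\lesssim\mu+\|\mathcal B\|.$$

On $\Omega$, the density of $W_2$ is $O(|\psi|^4)$ and $|W_2'|\lesssim|\psi|^3$, because $|\varphi|\le1$. Off $\Omega$, we have $\mu=1$, $X_0=0$ and $W_2\le E$. By (5.4), the inequality $\|w\|_{L^4}^2\lesssim\|w\|\|w\|_{H^1}$, and the $L^4$ bound on $X_0$, in both cases
$$
W_2(u)+|\langle X_0,W_2'(u)\rangle|\lesssim\mu^2+\|\mathcal B\|^2. \tag{5.12}
$$
Since $\langle V_0,W_2'(u)\rangle=\partial_0W_2(u)$, we conclude that
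$$
\langle Z_0,\ \zeta\operatorname{Div}v+\iota W'(u)\rangle\simeq\zeta\langle Z_0,\tau\rangle+\iota\,\partial_0W_2(u). \tag{5.13}
$$

*The constraint force.* This is where equation (1.3) is used. By (2.7), $\tau=\mathcal D^*\omega$ with $\omega=(\mathcal D\mathcal D^*)^{-1}\mathcal D\tau$.

By (2.2), $\mathcal G^*\tau=0$, so the second entry of $\mathcal D\tau$ is real. By (2.6), so is the second entry of $\omega$. Hence $\tau=\mathcal B'(u^0)^*\omega$. Moreover, (2.5) gives
$$\mathcal D\tau=v_j*v_j-\kappa_0\,v_0*v_0+\iota\mathcal DW'(u^0).$$
So $\omega$ and $\nabla_0\omega$ are bounded in $H^2$, using only two derivatives of $q$.

The operator $\mathcal B'(u)-\mathcal B'(u^0)$ is multiplication by a matrix of size $O(|w|)$. By (5.10),
$$
\zeta\langle Z_0,\tau\rangle\simeq\zeta\langle\tilde\nabla_0\mathcal B,\omega\rangle=\partial_0\langle\mathcal B,\zeta\omega\rangle-\langle\mathcal B,\tilde\nabla_0(\zeta\omega)\rangle\simeq\partial_0\langle\mathcal B,\zeta\omega\rangle. \tag{5.14}
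$$
The last step uses $\|\tilde\nabla_0(\zeta\omega)\|\lesssim1+\|Z_0\|$, which follows from (5.3), together with $\|\mathcal B\|\lesssim\varepsilon h^{1/2}\le\tilde h$.

### 5.4 Conclusion

Set
$$
\mathfrak e=h_Z+h_F+\tfrac12\varepsilon^{-2}\|\mathcal B\|^2+\iota W_2(u)+\langle\mathcal B,\zeta\omega\rangle+K(\mu^2+\varepsilon^2).
$$
We have $|\langle\mathcal B,\zeta\omega\rangle|\le\frac18\varepsilon^{-2}\|\mathcal B\|^2+C\varepsilon^2$. With (5.7) and (5.12), this gives $\mathfrak e\approx\tilde h$ for large $K$ and small $\varepsilon$.

Combining (5.6) and (5.8)–(5.14) gives
$$
\partial_0\mathfrak e+\kappa_1\nu^2-\partial_j\Pi_j\le C(\tilde h+\nu\tilde h^{1/2}),\qquad\Pi_j=\langle Z_0,Z_j\rangle+\varepsilon^2\langle\Gamma_{jl},\Gamma_{0l}\rangle ,
$$
and $|\Pi_j|\lesssim\nu\tilde h^{1/2}$.

Multiply by $\rho_p\chi^2$, where $\chi(y')\in[0,1]$ has compact support and $|\nabla'\chi|\le1$, and integrate. If $\kappa_0>0$, then $\nu^2\lesssim\tilde h$. If $\kappa_0=0$, the terms containing $\chi\nu$ are absorbed by $\kappa_1\chi^2\nu^2$. In either case,
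$$\partial_0\int\rho_p\chi^2\,\mathfrak e\,dy'\le C\int\rho_p\,\tilde h\,dy' .$$
Integrate in time and let $\chi\uparrow1$. Since $\mathcal H_p$ is locally bounded, Gronwall's inequality gives (1.5). ∎

## 6. Filaments and reconnection in $\mathbb R^3$

A loop in $M_N$ along which the $N$ zeros stay distinct defines a closed braid. Following [GJ, §7], filaments *reconnect* inside a loop in the $(y_0,y_3)$ plane if going once around the loop permutes the zeros nontrivially. For $N=2$, this happens around every nondegenerate zero of the discriminant of $q$.

**Corollary 3.** *Let $d=3$.*

**(a)** *Let $\kappa_0=1$ and $\kappa_1=\iota=0$. Take smooth wave map data for which $\partial_0q$, $\partial_3q$ and each of their covariant $y_3$-derivatives are bounded. Then the wave map is global, and Theorems 1 and 2 apply for every finite $T$.*

**(b)** *Let $q$ satisfy the hypotheses of both theorems. Fix a loop in $[0,T)\times\mathbb R$ along which the zeros of $q$ are distinct.*

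* *For small $\varepsilon$, the zeros of the Higgs field of $U_\varepsilon$ along the loop form the same closed braid as those of $q$.*
* *There is $\eta>0$ with the following property. Let $U$ be any admissible solution on $[0,T)$, with $\varepsilon$ and $\mathcal H_0(0)$ sufficiently small. Then its slices along the loop lie within $\eta$, in $L^2$ modulo gauge, of a continuous loop in $M_N$. Every such loop in $M_N$ has the same closed braid as $q$.*

*Proof.* (a) Along a curve in $M_N$, the rate of change of $|\varphi|$ in $L^\infty$ is bounded by a constant times the speed, by Lemma 2.1. So the zeros stay bounded along curves of finite length, and $M_N$ is complete. This is also proved in [LO].

Put $\partial_\pm^y=\partial_0\pm\partial_3$. The wave map equation is $\nabla^g_\mp\partial^y_\pm q=0$. Hence $|\partial^y_\pm q|$ is constant along characteristics, and the solution is global and smooth, as in [Gu].

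Commuting derivatives expresses $\nabla^g_\mp(\nabla^g_\pm)^k\partial^y_\pm q$ through derivatives of $q$ of order at most $k$ and covariant derivatives of the curvature. The latter are bounded by Lemma 2.2. Mixed derivatives reduce in the same way. By induction, every derivative of $q$ is bounded on finite time intervals.

(b) The first claim follows from (1.4). Indeed, the zeros of $\varphi$ along the loop are nondegenerate, and $|\varphi|$ is bounded below away from them.

For the second claim, (5.6) and (5.7) give $\mu^2+|\partial_3\mu^2|\lesssim h$. By the one-dimensional Sobolev inequality and (1.5),
$$\min(1,\delta^2)\le C'\big(\mathcal H_0(0)+\varepsilon^2\big)$$
along the loop, with $C'$ depending on the loop. So $q$ itself is an approximating loop.

If $\tilde q$ is another, then $\big\||\varphi(\tilde q)|-|\varphi(q)|\big\|\le2\eta$. These functions are uniformly Lipschitz, so their difference is small in $L^\infty$ when $\eta$ is small. The zeros of $\tilde q$ therefore stay bounded. The map $q\mapsto|\varphi(\cdot;q)|$ is continuous and injective, so by compactness $\tilde q$ is uniformly close to $q$. Nearby loops have the same closed braid. ∎

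Thus every nondegenerate collision predicted by the wave map, at any finite time, is a reconnection for the solutions of Theorem 1. It persists under perturbations that are small only in energy, where it is read off from the approximating vortices.
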